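# A short proof of the Murphy–Petridis theorem on products of differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $|(A-A)(A-A)|>q/2$ for every $A\subseteq\mathbb F_q$ with $|A|\ge 2q^{2/3-1/330}$. It uses only the Cauchy–Schwarz inequality, the pigeonhole principle and orthogonality of characters. Murphy and Petridis obtained the saving $1/13542$ in the exponent, and Zhi obtained $1/1689$. If one also quotes Plünnecke's inequality, our argument gives $1/222$.

## 1. Introduction

### Previous results

Let $A\subseteq \mathbb F_q$. Hart, Iosevich and Solymosi [4] showed that $(A-A)(A-A)=\mathbb F_q$ when $|A|>Cq^{3/4}$. Bennett, Hart, Iosevich, Pakianathan and Rudnev [1] showed that this set contains a positive proportion of $\mathbb F_q$ when $|A|>Cq^{2/3}$. Lower thresholds are known in prime fields [9, 10], by incidence methods that do not extend to general $q$.

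Murphy and Petridis [8, Theorem A] were the first to pass the exponent $2/3$ in all finite fields. They proved that, for absolute constants $C$ and $k$,
$$|A|>Cq^{2/3-1/13542}\log^k q\quad\Longrightarrow\quad |(A-A)(A-A)|>q/2 .$$
They also showed that the proportion $1/2$ cannot be increased: take $A$ to be a plane over a subfield of order $q^{1/3}$.

Their proof applies the Balog–Szemerédi–Gowers (BSG) theorem to many pairs $(A,\xi A)$. It then refines an argument of Bourgain and Glibichuk to find sets with $|A_1+X'A_1|$ small, and proves a structure theorem for such sets using Plünnecke–Ruzsa inequalities. It ends with a Kloosterman sum estimate.

The best previous exponent, and the only other proof I know, is due to Zhi [13], who needs $|A|\ge Cq^{2/3-1/1689}$. That proof quotes Theorems B and E of [8]. It also uses the Reiher–Schoen form of BSG (both multiplicatively and additively), a sum-product estimate of Mohammadi, and Vinh's incidence theorem.

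### What is new

**Theorem 1.** *Let $q$ be any prime power and let $A\subseteq\mathbb F_q$ satisfy $|A|\ge 2q^{2/3-1/330}$. Then $|(A-A)(A-A)|>q/2$.*

This implies the theorem of Murphy and Petridis (with $C=3$ and $k=1$) and that of Zhi. The whole proof is in Sections 2 and 3. It needs no form of BSG, no Plünnecke inequality, no quoted sum-product or incidence theorem, no Weil bound and no dyadic decomposition.

The simplification comes from one observation. Both earlier proofs count solutions of
$$(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8).$$
This shows only that a counterexample has large additive energy with many of its dilates, and much of the work goes into turning energy into structure. But $(A-A)(A-A)$ contains $Y(A-A)$ for every $Y\subseteq A-A$, and a standard second moment bound shows that $Y(A-A)$ is large once $|Y|>q^2/|A|^2$. Taking $Y=A-A$ gives
$$|(A-A)(A-A)|\le q/2\quad\Longrightarrow\quad |A-A|\le q^2/|A|^2 .$$
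So *a counterexample of size near $q^{2/3}$ already has small doubling*. We can therefore work directly with the sizes $|A-\xi A|$, and these lead quickly to a subfield.

Section 4 is not needed for Theorem 1. It shows that quoting Plünnecke's inequality improves the exponent.

**Theorem 2.** *Theorem 1 holds with $1/222$ in place of $1/330$.*

### Ideas taken from elsewhere

Averaging the energy over all dilates goes back to Bourgain, Katz and Tao [2], and was applied to this problem in [10]. For the expansion of $x(y+z)$ see [7]. Steps 2 and 3 adapt the standard calculus of dilates and the ratio-set argument of sum-product theory [2, 3, 6], [12, §2.8]. The passage from a subfield to a plane by duality, in Step 4, also appears in [13]. Step 5 shortens the last step of [8]. Lemma 3 is the argument of [4] with Kloosterman's elementary bound [5] in place of Weil's, a substitution suggested in [8].

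## 2. Preliminaries

We use Cauchy–Schwarz in the following form. If a function on a finite set $\Omega$ takes at most $M$ values, then it takes equal values on at least $|\Omega|^2/M$ ordered pairs.

We also use Ruzsa's triangle inequality
$$|B|\,|U-W|\le |U-B|\,|B-W|. \tag{1}$$
To prove it, fix a representation $d=u_d-w_d$ of each $d\in U-W$, and note that $(b,d)\mapsto(u_d-b,\,b-w_d)$ is injective.

**Lemma 3.** *Let $F$ be a field of order $Q$, and let $S,T\subseteq F$ satisfy $|S||T|\ge 3Q^{7/4}$. Then $1\in(S-S)(T-T)$.*

*Proof.* Let $\chi$ be a nontrivial additive character of $F$, and put $k(a,b)=\sum_{x\ne0}\chi(ax+b/x)$. By orthogonality, $\sum_{a,b}|k(a,b)|^4$ is $Q^2$ times the number of solutions in $F^*$ of
$$x+y=z+w,\qquad 1/x+1/y=1/z+1/w .$$
In a solution, either $x+y=z+w=0$, or $xy=zw$ and so $\{z,w\}=\{x,y\}$. Hence there are at most $3(Q-1)^2$ solutions. If $(a,b)\neq(0,0)$, then $k$ takes the same value at the $Q-1$ points $(\lambda a,b/\lambda)$ with $\lambda\in F^*$. Therefore $|k(a,b)|\le(3Q^3)^{1/4}$.

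Let $P=S\times T$ and $\widehat P(a,b)=\sum_{(s,t)\in P}\chi(as+bt)$. The number of triples $(p,p',x)\in P\times P\times F^*$ with $p-p'=(x,1/x)$ is
$$Q^{-2}\sum_{a,b}|\widehat P(a,b)|^2\,k(a,b).$$
The term $(a,b)=(0,0)$ contributes $|P|^2(Q-1)/Q^2\ge\frac32Q^{3/4}|P|$. By Parseval, the other terms contribute at most $3^{1/4}Q^{3/4}|P|$ in absolute value. Since $3^{1/4}<\frac32$, such a triple exists. ∎

## 3. Proof of Theorem 1

Translate $A$ so that $0\in A$, and write
$$D=A-A,\qquad n=|A|,\qquad m=\frac qn,\qquad K=\frac{4m^2}{n}=\frac{4q^2}{n^3}.$$
The hypothesis gives $n\ge4$ and $K\le\frac12q^{1/110}$. Thus $q=4m^3/K$ exceeds $4K^{110}$, which means that
$$m>K^{37}. \tag{2}$$
Suppose, for a contradiction, that $|DD|\le q/2$.

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$, and put
$$g(t)=\Big|\frac1n\sum_{a\in A}\psi(ta)\Big|^2,\qquad \varphi(\xi)=\frac1m\sum_{t\ne0}g(t)\,g(\xi t).$$
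We have $0\le g\le1=g(0)$, and $\sum_tg(t)=m$ by Parseval. Hence
$$0\le\varphi\le1,\qquad \sum_{\xi\in\mathbb F_q}\varphi(\xi)=m-1. \tag{3}$$
Let $E(\xi)$ be the number of solutions of $a-b=\xi(c-d)$ with $a,b,c,d\in A$. By orthogonality,
$$E(\xi)=\frac{n^4}{q}\sum_t g(t)g(\xi t)=n^3\Big(\frac1m+\varphi(\xi)\Big). \tag{4}$$

### Step 1. $A$ has small doubling and overlaps many of its dilates

Let $Y\subseteq D\setminus\{0\}$. The map $(y,a,b)\mapsto y(a-b)$ on $Y\times A\times A$ takes at most $q/2$ values. By Cauchy–Schwarz,
$$\sum_{y,y'\in Y}E(y'/y)\ge \frac{2|Y|^2n^4}{q}=\frac{2|Y|^2n^3}{m}.$$
By (4), this says that
$$\sum_{\xi\neq0}|Y\cap\xi Y|\,\varphi(\xi)\ge\frac{|Y|^2}{m}. \tag{5}$$

First take $Y=D\setminus\{0\}$. By (3), the left side of (5) is at most $|Y|(m-1)$. So $|D|\le m(m-1)+1\le m^2=Kn/4$. Since $|D|\ge n$, we have in particular
$$K\ge4,\qquad |D|\le Kn. \tag{6}$$

Next take $Y=A\setminus\{0\}$, which lies in $D$ because $0\in A$. Then (5) gives
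$$\sum_{\xi\ne0}|A\cap\xi A|\,\varphi(\xi)\ge\frac{(n-1)^2}{m}\ge\frac{n^2}{2m}=\frac{2nm}{K}.$$
Define
$$X=\{x\in\mathbb F_q^*:\ |A\cap xA|\ge n/K\}.$$
By (3), the terms with $\xi\notin X$ contribute at most $nm/K$. Each remaining term is at most $n\varphi(\xi)$. Therefore
$$|X|\ \ge\ \sum_{x\in X}\varphi(x)\ \ge\ \frac mK. \tag{7}$$

### Step 2. The size of $A-\xi A$ under the field operations

For $\xi\in\mathbb F_q$ put $N(\xi)=|A-\xi A|/n$. Thus $N(\xi)\ge1=N(0)$, and $N(1)\le K$ by (6). Cauchy–Schwarz, applied to $(a,c)\mapsto a-\xi c$, gives
$$E(\xi)\ge n^3/N(\xi). \tag{8}$$

**Lemma 4.** *Let $\xi,\eta\in\mathbb F_q$.*

(a) *If $\emptyset\ne B\subseteq A$ and a translate of $\xi B$ lies in $A$, then $N(\xi)\le K^2n/|B|$.*

(b) *$N(\xi\eta)\le N(\xi)N(\eta)$, and $N(1/\xi)=N(\xi)$ if $\xi\neq0$.*

(c) *$N(\xi-\eta)\le K^3N(\xi)N(\eta)$.*

(d) *If $1\le L\le m/2$, then at most $2Lm$ elements $\zeta\in\mathbb F_q$ have $N(\zeta)\le L$.*

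*Proof.* Parts (a) and (b) are trivial for $\xi=0$, so in those parts assume $\xi\ne0$.

(a) By (1) and (6), $|B|\,|A-\xi A|\le|A-\xi B|\,|\xi B-\xi A|\le|D|^2\le K^2n^2$.

(b) By (1), $n\,|A-\xi\eta A|\le|A-\xi A|\,|\xi A-\xi\eta A|=n^2N(\xi)N(\eta)$. Also $|A-\xi^{-1}A|=|\xi A-A|=nN(\xi)$.

(c) Consider the $n^3N(\xi)N(\eta)$ triples $(s,s',c)\in(A-\xi A)\times(A-\eta A)\times A$. Call such a triple *good* for $z\in A$ if
$$(\xi-\eta)z+s-s'+c\in A .$$
Fix $z$. Each $(a,b,c)\in A^3$ with $a-b+c\in A$ gives a different good triple, namely $(a-\xi z,\,b-\eta z,\,c)$. So by (8), at least $E(1)\ge n^3/K$ triples are good for $z$.

By averaging, some triple is good for all $z$ in a set $B\subseteq A$ with $|B|\ge n/(KN(\xi)N(\eta))$. A translate of $(\xi-\eta)B$ then lies in $A$, and (a) gives the result.

(d) By (4) and (8), each such $\zeta$ has $\varphi(\zeta)\ge 1/L-1/m\ge1/(2L)$. Now use (3). ∎

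### Step 3. $X$ generates a subfield of order $q^{1/3}$

Let
$$R=\Big\{\frac{x_1-x_2}{x_3-x_4}:\ x_1,x_2,x_3,x_4\in X,\ x_3\ne x_4\Big\}.$$
For $x\in X$, Lemma 4(a) with $B=A\cap x^{-1}A$ gives $N(x)\le K^3$. Then (c) gives $N(x_1-x_2)\le K^9$, and (b) gives
$$N(\rho)\le K^{18}\quad\text{for all }\rho\in R. \tag{9}$$

In the other direction, we claim that
$$N(\xi)\le K^{22}\quad\Longrightarrow\quad \xi\in R. \tag{10}$$
Indeed, for such $\xi$ and any $x,y\in X$, parts (b) and (c) give $N(x-\xi y)\le K^3\cdot K^3\cdot K^{22}\cdot K^3=K^{31}$. By (d), (2) and (7),
$$|X-\xi X|\le2K^{31}m<(m/K)^2\le|X|^2 .$$
So $x-\xi y=x'-\xi y'$ for two different pairs $(x,y),(x',y')\in X^2$. Necessarily $y\ne y'$, and so $\xi=(x-x')/(y-y')\in R$. This proves (10). In particular $0\in R$.

For $\rho\in R$ and $x\in X$, Lemma 4 and (9) give $N(\rho-1)\le K^3\cdot K^{18}\cdot K=K^{22}$ and $N(x\rho)\le K^{21}$. By (10) and finiteness, $R-1=R$ and $xR=R$. Consequently, for every product $\pi$ of elements of $X$,
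$$R+\pi=\pi(R+1)=R.$$
So $R$ contains all sums of such products. These sums form a subring $F$ of $\mathbb F_q$ containing $X$, and a nonzero subring of a finite field is a subfield.

Put $Q=|F|$. Since $X\subseteq F\subseteq R$, it follows from (7), (9) and Lemma 4(d) that
$$m/K\le Q\le2K^{18}m.$$
Using (2) and $q=4m^3/K$, we obtain
$$Q^2\le4K^{36}m^2<q<(m/K)^4\le Q^4 .$$
As $q$ is a power of $Q$, we conclude that $q=Q^3$.

### Step 4. $A$ is dense in a plane over $F$

By (7) and the definition of $\varphi$,
$$\frac mK\le\sum_{\lambda\in F}\varphi(\lambda)=\sum_{t\ne0}\frac{g(t)}m\sum_{\lambda\in F}g(\lambda t).$$
The weights $g(t)/m$ sum to at most $1$, so some $t\ne0$ satisfies $\sum_{\lambda\in F}g(\lambda t)\ge m/K$. Consider the $F$-subspace
$$V=\{v\in\mathbb F_q:\ \psi(\lambda tv)=1\text{ for all }\lambda\in F\}.$$
The sum $\sum_{\lambda\in F}\psi(\lambda tv)$ equals $Q$ for $v\in V$ and vanishes otherwise. Summing over $v\in\mathbb F_q$ gives $Q|V|=q$, so $\dim_FV=2$. Summing instead over $v=a-b$ with $(a,b)\in A^2$ gives
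$$\#\{(a,b)\in A^2:\ a-b\in V\}=\frac{n^2}{Q}\sum_{\lambda\in F}g(\lambda t)\ge\frac{n^2m}{QK}=\frac{nQ^2}{K}.$$
Hence for some $b\in A$ the set $A'=(A-b)\cap V$ has at least $Q^2/K$ elements.

### Step 5. $DD$ contains $VV$, which is more than half the field

Let $u,v\in V$ be nonzero. The plane $V$ is the union of $Q$ cosets of $Fu$, and one of them contains at least $Q/K$ points of $A'$. So there is $S\subseteq F$ with $|S|\ge Q/K$ and $(S-S)u\subseteq A'-A'\subseteq D$. Likewise there is $T\subseteq F$ with $|T|\ge Q/K$ and $(T-T)v\subseteq D$.

Since $Q\ge m/K>K^{36}$, we have $Q^{1/4}\ge3K^2$, and so $|S||T|\ge3Q^{7/4}$. Lemma 3 gives $1\in(S-S)(T-T)$, whence $uv\in DD$. As also $0\in DD$, we have $VV\subseteq DD$.

Finally, let $e,\,e\theta$ be a basis of $V$ over $F$. Then $\theta\notin F$, so $\theta$ has degree $3$ over $F$. Thus $f\mapsto e^2f(\theta)$ is a bijection from the polynomials of degree at most $2$ over $F$ onto $\mathbb F_q$. The image of $f$ lies in $VV$ whenever $f$ is a product of two polynomials of degree at most $1$, that is, unless $f$ is an irreducible quadratic. There are $(Q-1)\binom Q2<Q^3/2$ irreducible quadratics. Therefore
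$$|DD|\ge|VV|>q/2 .$$
This contradiction proves Theorem 1. ∎

## 4. Proof of Theorem 2

We quote Ruzsa's form of Plünnecke's inequality [11, Theorem 1.6.1]. For finite nonempty sets $U,B_1,\dots,B_h$ in an abelian group,
$$|B_1+\dots+B_h|\le\frac{|U+B_1|\cdots|U+B_h|}{|U|^{h-1}}. \tag{11}$$

The hypothesis now gives $n\geq 4$ and $K\le\frac12q^{1/74}$, so (2) becomes $m>K^{25}$. Steps 1 and 2 did not use (2) and are unchanged.

For $x\in X$, apply (11) with $U=-(A\cap xA)$ to get $|A+xA|\le|D|^2/|A\cap xA|\le K^3n$. Together with Lemma 4(a), this gives $N(\pm x)\le K^3$. Next, (11) with $U=A$ and $B_i=-\xi_iA$ gives
$$|\xi_1A+\dots+\xi_hA|\le n\,N(\xi_1)\cdots N(\xi_h).$$
This sharpens both (9) and Lemma 4(c). For $\rho=(x_1-x_2)/(x_3-x_4)\in R$ and any $\xi,\eta\in\mathbb F_q$,
$$N(\rho)\le\frac{|x_3A-x_4A-x_1A+x_2A|}{n}\le K^{12},\qquad N(\xi-\eta)\le\frac{|A-\xi A+\eta A|}n\le K\,N(-\xi)N(\eta).$$
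Since $R=-R$, it follows that $N(\rho-1)\le K^{14}$ and $N(x\rho)\le K^{15}$.

If $N(\xi)\le K^{15}$, then $N(x-\xi y)\le K\cdot K^3\cdot K^{15}\cdot K^3=K^{22}$ for all $x,y\in X$. Hence $|X-\xi X|\le2K^{22}m<|X|^2$, and so $\xi\in R$. As in Step 3, the subfield $F$ generated by $X$ lies in $R$, and its order $Q$ satisfies
$$Q^2\le4K^{24}m^2<q<(m/K)^4\le Q^4.$$
So $q=Q^3$. Since $Q\ge m/K>K^{24}$, we still have $Q^{1/4}\ge3K^2$, and Steps 4 and 5 apply as before. ∎
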